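\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[text={14.5cm,23cm},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\hl}{{(0,\infty)}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\laplace}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\thet}{\vartheta}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\real}{Re}

\begin{document}

\title[Eigenfunctions in half-line: a short proof]{Eigenfunctions of subordinate Brownian motions in half-line: a short proof}
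\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a L\'evy process with exponent $\psi(\xi^2)$, where $\psi$ is a complete Bernstein function, and kill it when it leaves $\hl$. Kwa\'snicki found explicit bounded eigenfunctions of the resulting semigroup. We give a short proof of his theorem in its full generality. The generator, shifted by the eigenvalue, sends the candidate eigenfunction to a nonnegative measure on $(-\infty,0]$. Dynkin's formula for the left and right mollifications of this function then gives two opposite inequalities, which together are the eigenvalue equation. The proof needs no distribution theory, no regularity of the process and no division into cases.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}
\label{sec:intro}

In~\cite{K11}, Kwa\'snicki computed the generalized eigenfunctions of a large class of symmetric L\'evy processes killed outside a half-line. This extended the formula for the Cauchy process found in~\cite{KKMS}. The Wiener--Hopf method quickly suggests the answer, but verifying it takes up much of Sections~2--4 of~\cite{K11}. The aim of this note is to give a much shorter proof.

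Throughout, $\psi$ is a non-constant complete Bernstein function with $\psi(0)=0$, and $X_t$ is the one-dimensional L\'evy process with L\'evy--Khintchine exponent $\psi(\xi^2)$. We write $P^\hl_t$ for the transition operators of $X_t$ killed on leaving $\hl$, and $\A_\hl$ for their generator on $L^\infty(\hl)$; see Section~\ref{sec:pre}. We fix $\lambda>0$ and put
\begin{equation}\label{eq:phi}
 \ph(z)=\frac{\psi'(\lambda^2)(\lambda^2-z)}{\psi(\lambda^2)-\psi(z)},\qquad \ph(\lambda^2)=1 .
\end{equation}

\begin{thm}[Theorem~1.1 in~\cite{K11}]\label{th:main}
There is a bounded continuous function $F_\lambda$ on $\hl$ with the following properties.
\begin{enumerate}
\item[(a)] $F_\lambda$ is in the domain of $\A_\hl$, and for all $t,x>0$,
\[
 P^\hl_tF_\lambda(x)=e^{-t\psi(\lambda^2)}F_\lambda(x),\qquad \A_\hl F_\lambda(x)=-\psi(\lambda^2)F_\lambda(x).
\]
\item[(b)] $F_\lambda$ is determined by its Laplace transform, which for $\real\xi>0$ equals
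\[
 \laplace F_\lambda(\xi)=\frac{\lambda}{\lambda^2+\xi^2}\exp\biggl(\frac1\pi\int_0^\infty\frac{\xi\log\ph(\zeta^2)}{\xi^2+\zeta^2}\,d\zeta\biggr).
\]
\item[(c)] $F_\lambda(x)=\sin(\lambda x+\thet_\lambda)-G_\lambda(x)$. Here $G_\lambda$ is the Laplace transform of a finite nonnegative measure $\gamma_\lambda$ on $\hl$, so it is bounded and completely monotone, and
\begin{equation}\label{eq:theta}
 \thet_\lambda=-\frac1\pi\int_0^\infty\frac{\lambda\log\ph(\zeta^2)}{\lambda^2-\zeta^2}\,d\zeta\in[0,\pi/2).
\end{equation}
\item[(d)] Assume that $\psi$ extends from $\{\imag z>0\}$ to a continuous function $\psi^+$ on $\{\imag z\ge0\}$, and that $\psi^+(-s)\ne\psi(\lambda^2)$ for all $s>0$. Then
\[
 \gamma_\lambda(ds)=\frac1\pi\biggl(\imag\frac{\lambda\psi'(\lambda^2)}{\psi(\lambda^2)-\psi^+(-s^2)}\biggr)\exp\biggl(-\frac1\pi\int_0^\infty\frac{s\log\ph(\zeta^2)}{s^2+\zeta^2}\,d\zeta\biggr)ds .
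\]
\end{enumerate}
\end{thm}

The statement in~\cite{K11} has $\psi(\lambda)$ in the hypothesis of~(d). This is a misprint: the proof given there uses $\psi(\lambda^2)$.

The main difficulty is part~(a). In~\cite{K11}, the equation is first solved in the sense of distributions. The solution is then shown to lie in the domain of $\A_\hl$ by splitting it into two pieces, each with its own domain criterion. This uses Dynkin's characteristic operator, the strong Feller property, regularity of the boundary point and the identity $F_\lambda(0^+)=0$. Compound Poisson processes are treated separately.

We replace all of this by an observation about signs. Extend $F_\lambda$ by zero, and let $\A$ be the generator of the free process. Informally, $(\A+\psi(\lambda^2))F_\lambda$ is a measure carried by $(-\infty,0]$, and this measure is \emph{nonnegative}. Mollify $F_\lambda$ and apply Dynkin's formula up to the exit time. For a mollifier on one side of the origin, the sign of the measure gives $P^\hl_tF_\lambda\ge e^{-t\psi(\lambda^2)}F_\lambda$. For a mollifier on the other side, its support and the inequality $F_\lambda(0^+)\ge0$ give the reverse bound. We never need to know how the process leaves the half-line.

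\begin{exa}
Take $\psi(z)=z$, so that $X_t$ is a Brownian motion and $\A=d^2/dx^2$. The operator $\A+\lambda^2$ sends $\sin(\lambda x)\ind_\hl(x)$ to the measure $\lambda\delta_0$. It sends $\cos(\lambda x)\ind_\hl(x)$ to $\delta_0'$, which has the same support but no sign. Only the first function is an eigenfunction of $P^\hl_t$ (cf.\ Remark~4.3 in~\cite{K11}).
\end{exa}

\begin{rem}
Several ingredients below are not new. The regularized symbol~\eqref{eq:phi}, the factorization~\eqref{eq:B} of the shifted generator, the choice of $F_\lambda$, and the evaluation of $\thet_\lambda$ and $\gamma_\lambda$ as boundary values all come from~\cite{K11}. Combining mollification with Dynkin's formula is a standard device, used also in Lemma~2.10 there. Lemma~\ref{lem:wh} is essentially Lemmas~3.8 and~4.5 of~\cite{K11}. Instead of the contour integration used there, we prove it through the exponential representation, as Kim, Song and Vondra\v{c}ek do in Proposition~2.4 of~\cite{KSV}; see also~\cite{R83,K19}. Our contribution is the pair of inequalities in Proposition~\ref{prop:eigen}, which removes the need for any study of the domain of $\A_\hl$.\qed
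\end{rem}

To our knowledge, the proof in~\cite{K11} has so far been the only one that covers all of Theorem~\ref{th:main}. The paper~\cite{KMR} quotes the theorem and proves that the family $F_\lambda$ is complete, a question we do not consider. Spectral expansions for non-symmetric processes are obtained by contour deformation in~\cite{KK} (stable processes) and~\cite{K22} (completely monotone jumps). A counterpart for Toeplitz matrices is given in~\cite{KW}. None of these results is used here.

The note is arranged as follows. Section~\ref{sec:pre} lists the notation and the textbook facts that we need. Section~\ref{sec:wh} factorizes the function $\ph$. In Section~\ref{sec:eigen} we construct $F_\lambda$ and prove Theorem~\ref{th:main}. Section~\ref{sec:ex} illustrates the behavior of $F_\lambda$ at the origin.

\section{Preliminaries}
\label{sec:pre}

\subsection{Killed process and its generator}

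The process $X_t$ has c\`adl\`ag paths and carries its usual augmented filtration $(\mathcal F_t)$. We write $\ex_x$ for the expectation when $X_0=x$, so that $\ex_xe^{i\xi X_t}=e^{i\xi x-t\psi(\xi^2)}$. Let $\tau=\inf\{t\ge0:X_t\le0\}$. By right-continuity, $X_\tau\le0$ when $\tau<\infty$. For bounded $f$ and $x>0$,
\[
 P^\hl_tf(x)=\ex_x\bigl(f(X_t)\ind_{t<\tau}\bigr),\qquad \A_\hl f=\lim_{t\to0^+}\frac{P^\hl_tf-f}{t}.
\]
The domain of $\A_\hl$ consists of those $f$ for which the limit exists in $L^\infty(\hl)$.

The Laplace transform of a measure $R$ on $[0,\infty)$ is $\laplace R(\xi)=\int e^{-\xi x}R(dx)$, and similarly for functions. The reflection of $R$ is $\check R(E)=R(-E)$. By $C_b^\infty$ we denote the smooth functions on $\R$ which are bounded together with all their derivatives. Logarithms are principal.

\subsection{Complete Bernstein functions}

A \emph{complete Bernstein function} (CBF) is a function of the form
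\begin{equation}\label{eq:cbf}
 f(z)=a_f+b_fz+\int_\hl\frac{z}{z+s}\,m_f(ds),\qquad z\in\C\setminus(-\infty,0),
\end{equation}
where $a_f,b_f\ge0$ and $m_f$ is a nonnegative measure with $\int(1+s)^{-1}m_f(ds)<\infty$. Subtracting two values, we get
\begin{equation}\label{eq:quot}
 \frac{f(z)-f(w)}{z-w}=b_f+\int_\hl\frac{s}{(z+s)(w+s)}\,m_f(ds).
\end{equation}

We use two classical facts: the Nevanlinna--Pick representation and the Stieltjes inversion formula (Theorem~6.2 and Corollary~6.3 in~\cite{SSV}).

\begin{prop}\label{prop:cbf}
\begin{enumerate}
\item[(a)] A continuous function $f:[0,\infty)\to[0,\infty)$ is a CBF if and only if it extends holomorphically from $\hl$ to $\C\setminus(-\infty,0]$, with $\imag f(z)\ge0$ for $\imag z>0$.
\item[(b)] If $f$ is a CBF, then $\imag f(-s+i\eps)\,ds$ converges vaguely on $\hl$ to $\pi s\,m_f(ds)$ as $\eps\to0^+$.\qed
\end{enumerate}
\end{prop}

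Apart from these, we rely only on Fourier inversion for test functions, uniqueness of the Laplace transform and the optional stopping theorem.

\section{Factorization of the regularized symbol}
\label{sec:wh}

The function $\ph$ in~\eqref{eq:phi} is a CBF with $\ph(0)>0$. Indeed, $\psi'(\lambda^2)/\ph(z)$ is the quotient~\eqref{eq:quot} for $f=\psi$ and $w=\lambda^2$. This quotient is positive and continuous on $[0,\infty)$. Either it is constant, or its imaginary part is strictly negative for $\imag z>0$. Hence Proposition~\ref{prop:cbf}(a) applies to $\ph$, and $\ph$ takes no values in $(-\infty,0]$.

\begin{lem}\label{lem:wh}
There are a CBF $\kappa$ with $\kappa(0)>0$ and a finite nonnegative measure $R$ on $[0,\infty)$ such that
\begin{align}
 \kappa(\xi)\kappa(-\xi)&=\ph(-\xi^2), && \xi\in\C\setminus\R, \label{eq:wh}\\
 \laplace R(\xi)&=1/\kappa(\xi), && \real\xi\ge0, \label{eq:R}\\
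 \log\kappa(\xi)&=\frac1\pi\int_0^\infty\frac{\xi\log\ph(\zeta^2)}{\xi^2+\zeta^2}\,d\zeta, && \real\xi>0. \label{eq:kappa}
\end{align}
The last integral converges absolutely.
\end{lem}

\begin{proof}
The function $f=\log(\ph/\ph(0))$ is nonnegative on $[0,\infty)$, and $0\le\imag f\le\pi$ in the upper half-plane. So $f$ is a CBF with $a_f=0$. Also $b_f=0$, because $b_fy\le\imag f(iy)\le\pi$ for $y>0$. By Proposition~\ref{prop:cbf}(b), $s\,m_f(ds)$ has a density with values in $[0,1]$. Substituting $s^2$ for $s$ in~\eqref{eq:cbf}, we obtain
\begin{equation}\label{eq:exp}
 \log\ph(z)=\log\ph(0)+\int_0^\infty\frac{2z}{z+s^2}\,\frac{\eta(s)}{s}\,ds,
\end{equation}
where $0\le\eta\le1$ and $\int_0^1\eta(s)s^{-1}ds<\infty$. Define
\[
 \kappa(\xi)=\sqrt{\ph(0)}\,\exp\biggl(\int_0^\infty\frac{\xi}{\xi+s}\,\frac{\eta(s)}{s}\,ds\biggr),\qquad\xi\in\C\setminus(-\infty,0).
\]
Formula~\eqref{eq:wh} follows from $\frac{\xi}{s+\xi}-\frac{\xi}{s-\xi}=\frac{-2\xi^2}{s^2-\xi^2}$.

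When $\imag\xi>0$, the imaginary part of the exponent satisfies
\[
 0\le\int_0^\infty\frac{\imag\xi}{|\xi+s|^2}\,\eta(s)\,ds\le\int_0^\infty\frac{\imag\xi}{|\xi+s|^2}\,ds=\Arg\xi .
\]
By Proposition~\ref{prop:cbf}(a), both $\kappa(\xi)$ and $g(\xi)=\xi/\kappa(\xi)$ are CBFs. Since $a_g=0$, we have $1/\kappa(\xi)=b_g+\int(\xi+s)^{-1}m_g(ds)$. This is the Laplace transform of $R(dx)=b_g\delta_0(dx)+\laplace m_g(x)\,dx$. By monotone convergence, $R$ has finite mass $1/\kappa(0)$, and~\eqref{eq:R} follows.

Finally, for $\xi>0$ and $s\ge0$,
\[
 \frac1\pi\int_0^\infty\frac{\xi}{\xi^2+\zeta^2}\,\frac{2\zeta^2}{\zeta^2+s^2}\,d\zeta=\frac{\xi}{\xi+s}.
\]
Inserting~\eqref{eq:exp} into the right-hand side of~\eqref{eq:kappa} and using Tonelli's theorem, we get~\eqref{eq:kappa} for $\xi>0$, with absolute convergence. Both sides are holomorphic in $\real\xi>0$, so they agree there.
\end{proof}

\section{Derivation of the eigenfunctions}
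\label{sec:eigen}

From now on $\kappa$ and $R$ are as in Lemma~\ref{lem:wh}, and $q=\psi(\lambda^2)$.

\subsection{Formula for eigenfunctions}

By~\eqref{eq:wh}, $|\kappa(i\lambda)|^2=\ph(\lambda^2)=1$. By~\eqref{eq:cbf}, $\real\kappa(i\lambda)\ge\kappa(0)>0$ and $\imag\kappa(i\lambda)\ge0$. Hence
\[
 \kappa(i\lambda)=e^{i\thet_\lambda}\qquad\text{for some }\thet_\lambda\in[0,\pi/2).
\]
We introduce the finite measure
\begin{equation}\label{eq:gamma}
 \gamma_\lambda(ds)=\frac{\lambda s}{\lambda^2+s^2}\,m_\kappa(ds),
\end{equation}
and we set $G_\lambda=\laplace\gamma_\lambda$ and
\[
 F_\lambda(x)=\sin(\lambda x+\thet_\lambda)-G_\lambda(x)\quad\text{for }x>0,\qquad F_\lambda(x)=0\quad\text{for }x\le0 .
\]
This function is bounded, and it is continuous except possibly for a jump at $0$.

\begin{lem}\label{lem:F}
We have $F_\lambda(0^+)=b_\kappa\lambda\ge0$ and
\begin{equation}\label{eq:LF}
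 \laplace F_\lambda(\xi)=\frac{\lambda\kappa(\xi)}{\lambda^2+\xi^2},\qquad\real\xi>0 .
\end{equation}
Moreover, $R*F_\lambda$ is equal almost everywhere to $S(x)=\sin(\lambda x)\ind_\hl(x)$.
\end{lem}

\begin{proof}
By~\eqref{eq:cbf}, $\sin\thet_\lambda=\imag\kappa(i\lambda)=b_\kappa\lambda+\gamma_\lambda(\hl)$, which is the first claim. For $\xi>0$, formula~\eqref{eq:quot} gives
\[
 \imag\frac{\kappa(\xi)-\kappa(i\lambda)}{\xi-i\lambda}=-\int_\hl\frac{\gamma_\lambda(ds)}{\xi+s}=-\laplace G_\lambda(\xi).
\]
The Laplace transform of $\sin(\lambda x+\thet_\lambda)$ is $\imag(\kappa(i\lambda)/(\xi-i\lambda))$. Adding the two expressions, we find that $\laplace F_\lambda(\xi)=\imag(\kappa(\xi)/(\xi-i\lambda))$. This is~\eqref{eq:LF} for $\xi>0$, and analytic continuation gives the rest. By~\eqref{eq:R}, $\laplace(R*F_\lambda)(\xi)=\lambda/(\lambda^2+\xi^2)=\laplace S(\xi)$, and the last claim follows.
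\end{proof}

\subsection{Dynkin's formula}

For $f\in C_b^\infty$ define
\begin{equation}\label{eq:B}
 \B f=\psi'(\lambda^2)\,\check R*R*(f''+\lambda^2f).
\end{equation}
Let $e_\xi(x)=e^{i\xi x}$, $\xi\in\R$. By~\eqref{eq:R} and~\eqref{eq:wh}, $\check R*R*e_\xi=e_\xi/\ph(\xi^2)$. Hence, by~\eqref{eq:phi},
\begin{equation}\label{eq:symbol}
 \B e_\xi=(q-\psi(\xi^2))\,e_\xi .
\end{equation}
Thus $\B$ plays the role of $\A+q$, and the next lemma is a version of Dynkin's formula~\cite{D65}. We include its proof.

\begin{lem}\label{lem:dynkin}
If $f\in C_b^\infty$, $x\in\R$ and $T$ is a bounded stopping time, then
\begin{equation}\label{eq:dynkin}
 \ex_x\bigl(e^{qT}f(X_T)\bigr)=f(x)+\ex_x\int_0^Te^{qs}\,\B f(X_s)\,ds .
\end{equation}
\end{lem}

\begin{proof}
Let $Y_t=e^{qt}e_\xi(X_t)$ and $p=q-\psi(\xi^2)$. Then $\ex_x(Y_t\,|\,\mathcal F_s)=e^{p(t-s)}Y_s$ for $s\le t$, so $Y_t-p\int_0^tY_s\,ds$ is a right-continuous martingale. Optional stopping and~\eqref{eq:symbol} give~\eqref{eq:dynkin} for $f=e_\xi$.

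A smooth, compactly supported $f$ can be written as $\int g(\xi)e_\xi\,d\xi$ with a Schwartz function $g$. Since $|\B e_\xi|\le C(1+\xi^2)$, Fubini's theorem extends~\eqref{eq:dynkin} to such $f$.

In general, let $f_n(y)=\chi(y/n)f(y)$, where $\chi$ is smooth, compactly supported and equal to $1$ near $0$. Then $f_n\to f$ and $f_n''\to f''$ pointwise and boundedly. As $R$ is finite, $\B f_n\to\B f$ in the same sense, and dominated convergence completes the proof.
\end{proof}

\subsection{The eigenvalue equation}

The following is the central step.

\begin{prop}\label{prop:eigen}
For all $t,x>0$ we have $e^{qt}P^\hl_tF_\lambda(x)=F_\lambda(x)$.
\end{prop}

\begin{proof}
Write $F=F_\lambda$ and $T=\min(t,\tau)$. Since $F$ vanishes on $(-\infty,0]$,
\[
 e^{qt}P^\hl_tF(x)=\ex_x\bigl(e^{qT}F(X_T)\bigr).
\]
Let $\rho$ be a smooth probability density with compact support, and let $f=F*\rho\in C_b^\infty$. By Lemma~\ref{lem:F}, $R*f=S*\rho$. Two integrations by parts give $(S*\rho)''+\lambda^2S*\rho=\lambda\rho$. Therefore,
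\[
 \B f(y)=\lambda\psi'(\lambda^2)\,\check R*\rho(y)=\lambda\psi'(\lambda^2)\int_{[0,\infty)}\rho(y+z)\,R(dz)\ge0 .
\]
If $\rho$ is supported in $(-\infty,0]$, then in addition $\B f=0$ on $\hl$, and so $\B f(X_s)=0$ for $s<T$. By Lemma~\ref{lem:dynkin},
\begin{equation}\label{eq:key}
 \ex_x\bigl(e^{qT}(F*\rho)(X_T)\bigr)\ge(F*\rho)(x),
\end{equation}
with equality when $\rho$ is supported in $(-\infty,0]$.

We apply this to $\rho_n(y)=n\rho(ny)$ and let $n\to\infty$. The functions $F*\rho_n$ are uniformly bounded, so dominated convergence applies.

First take $\rho$ supported in $[0,1]$. Then $F*\rho_n(y)\to F(y^-)=F(y)$ for every $y\in\R$, and~\eqref{eq:key} yields
\[
 \ex_x\bigl(e^{qT}F(X_T)\bigr)\ge F(x).
\]
Next take $\rho$ supported in $[-1,0]$. Then $F*\rho_n(y)\to F(y)+F(0^+)\ind_{y=0}$ for every $y\in\R$, and equality holds in~\eqref{eq:key}. Since $x>0$ and $F(0^+)\ge0$,
\[
 F(x)=\ex_x\bigl(e^{qT}F(X_T)\bigr)+F(0^+)\,\ex_x\bigl(e^{qT}\ind_{X_T=0}\bigr)\ge\ex_x\bigl(e^{qT}F(X_T)\bigr).\qedhere
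\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(a) The first identity is Proposition~\ref{prop:eigen}. Since $F_\lambda$ is bounded, it follows that $(P^\hl_tF_\lambda-F_\lambda)/t=t^{-1}(e^{-qt}-1)F_\lambda$ converges uniformly on $\hl$ to $-qF_\lambda$ as $t\to0^+$.

(b) Combine~\eqref{eq:LF} with~\eqref{eq:kappa}. A bounded continuous function on $\hl$ is determined by its Laplace transform.

(c) Only the integral formula in~\eqref{eq:theta} remains to be checked. Put $\xi=\eps+i\lambda$ in~\eqref{eq:kappa}, with $0<\eps<\lambda$. Then $|\xi^2+\zeta^2|=|\xi+i\zeta|\,|\xi-i\zeta|\ge|\lambda^2-\zeta^2|$, so the integrand is dominated by $2\lambda|\log\ph(\zeta^2)|/|\lambda^2-\zeta^2|$. This function is bounded near $\zeta=\lambda$, because $\log\ph$ is smooth and vanishes at $\lambda^2$. It is integrable away from $\lambda$ by Lemma~\ref{lem:wh}. Letting $\eps\to0^+$, we obtain
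\[
 i\thet_\lambda=\log\kappa(i\lambda)=\frac1\pi\int_0^\infty\frac{i\lambda\log\ph(\zeta^2)}{\zeta^2-\lambda^2}\,d\zeta .
\]

(d) By~\eqref{eq:wh} and the assumption on $\psi^+$, as $\eps\to0^+$,
\[
 \kappa(-s+i\eps)=\frac{\ph(\eps^2-s^2+2is\eps)}{\kappa(s-i\eps)}\longrightarrow\frac{1}{\kappa(s)}\,\frac{\psi'(\lambda^2)(\lambda^2+s^2)}{\psi(\lambda^2)-\psi^+(-s^2)}
\]
locally uniformly in $s>0$. By Proposition~\ref{prop:cbf}(b), the imaginary part of the limit is the density of $\pi s\,m_\kappa(ds)$. Now~\eqref{eq:gamma} gives
\[
 \gamma_\lambda(ds)=\frac{1}{\pi\kappa(s)}\,\imag\frac{\lambda\psi'(\lambda^2)}{\psi(\lambda^2)-\psi^+(-s^2)}\,ds,
\]
and it remains to substitute~\eqref{eq:kappa} for $\kappa(s)$.
\end{proof}

\section{Examples}
\label{sec:ex}

The proof treats the following two situations alike, although $F_\lambda$ behaves differently at the origin in each.

\begin{exa}
Suppose that $\psi$ is unbounded. Then $\ph(z)/z\to0$ as $z\to\infty$. On the other hand, $b_\kappa^2\xi^2\le|\kappa(i\xi)|^2=\ph(\xi^2)$ for $\xi>0$. Hence $b_\kappa=0$, and $F_\lambda(0^+)=0$ by Lemma~\ref{lem:F}. This recovers Lemma~4.11 of~\cite{K11}.
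\end{exa}

\begin{exa}
For the compound Poisson process with $\psi(z)=z/(1+z)$ (Example~6.6 in~\cite{K11}) we have $\ph(z)=(1+z)/(1+\lambda^2)$ and $\eta=\ind_{(1,\infty)}$. Therefore,
\[
 \kappa(\xi)=\frac{1+\xi}{\sqrt{1+\lambda^2}},\qquad R(dx)=\sqrt{1+\lambda^2}\,e^{-x}dx,\qquad\gamma_\lambda=0 .
\]
Thus $F_\lambda(x)=\sin(\lambda x+\arctan\lambda)$ for $x>0$, and $F_\lambda$ has an upward jump at $0$.
\end{exa}

\end{document}
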